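\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,booktabs,array,longtable}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\dd}{\mathbf d}
\newcommand{\ty}[1]{\mathscr{#1}}
\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title[Decomposition matrices of Brauer algebras]{Decomposition matrices of Brauer algebras associated with finite Coxeter types}
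\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The decomposition matrix of a cellular algebra records the composition factors
of its cell modules. We determine it for the complex Brauer algebras of all
finite Coxeter types at every nonzero parameter. The semisimplicity criterion
of Liu and Luan describes the parameters at which this matrix is the identity.
Our main tool is a Jantzen sum formula valid in all simply laced types.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The Brauer algebra $B_n(\delta)$ has analogues for all finite Coxeter types.
Those of simply laced type are due to Cohen, Frenk and Wales \cite{CFW}. The
others arise inside them by folding; see \cite{CL,CLY} and the references in
\cite{LL}. Rui and Rui--Si decided when $B_n(\delta)$ is semisimple
\cite{Rui,RS}. Liu and Luan \cite[Theorem~1]{LL} recently answered the same
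question for every finite type and every $\delta\in\C^\times$. Type $\ty C$ was
also settled in \cite{Dim}, and \cite{LL2} treats the BMW deformations. These
criteria locate the singular parameters, but leave open the structure of the
algebra there.

Let $A$ be one of the algebras in \cite[Table~1]{LL}, with $\delta\ne0$. Each
cell module $\Delta(\sigma)$ has a simple head $L(\sigma)$. The
\textbf{decomposition matrix} $\mathsf D$ has entries
$d(\sigma,\tau)=[\Delta(\sigma):L(\tau)]$ and is unitriangular. By \cite{GL},
\[
 A\text{ is semisimple}\quad\Longleftrightarrow\quad \mathsf D=I .
\]
At every parameter, $\mathsf D$ gives the dimensions of the simple modules,
the Cartan matrix $\mathsf D^{\mathsf T}\mathsf D$, the blocks, and
$\dim\rad A=\sum_\sigma\bigl((\dim\Delta(\sigma))^2-(\dim L(\sigma))^2\bigr)$.

For $B_n(x)$, the decomposition numbers $b_x$ were found by Martin \cite{Mar}.
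Cox and De Visscher \cite{CD} found their walled analogues $w_x$. Bowman, Cox
and De Visscher \cite{BCD} reduced cyclotomic Brauer algebras to these two
cases, and Bowman and Cox \cite{BC} passed to type $G(m,p,n)$ by Clifford
theory. We use their methods for the classical types. To our knowledge, the
decomposition matrices of the algebras in \cite{LL} have not been determined
outside type $\ty A$. Put $Q_+=(\delta^2+\delta-2)/2$ and
$Q_-=(\delta^2-\delta)/2$.

\begin{mainresult}[Decomposition matrices at nonzero parameters]\label{thm:main}
For every $\delta\in\C^\times$ and every Brauer algebra in
\cite[Table~1]{LL}, all decomposition numbers are given by the result
indicated in Table~\ref{tab:main}.
\end{mainresult}

\begin{longtable}{@{}>{\raggedright\arraybackslash}p{.17\textwidth}
>{\raggedright\arraybackslash}p{.57\textwidth}p{.19\textwidth}@{}}
\caption{Decomposition numbers for $\delta\ne0$.}\label{tab:main}\\
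\toprule Type&Answer&Reference\\\midrule\endhead
\bottomrule\endfoot
$\ty A_{n-1}$&The known numbers $b_\delta$.&Theorem~\ref{thm:A}\\[3pt]
$\ty B_n$&Closed formulas in $b_\delta$, $b_{\delta/2}$, $w_{\delta/2}$.&Theorem~\ref{thm:B}\\[3pt]
$\ty C_n$, $\ty I_2(4)$&The products $b_{Q_+}b_{Q_-}$.&Theorem~\ref{thm:C}\\[3pt]
$\ty D_n$&Closed formulas in $b_\delta$, $b_{\delta/2}$, $w_{\delta/2}$; a
recursion when both labels split.&Theorem~\ref{thm:D}\\[3pt]
$\ty E_6,\ty E_7,\ty E_8$&A recursion in Weyl group characters. Below the
singleton layer all entries are $0$ or $1$, except for a single entry $2$ in
type $\ty E_8$ at $\delta=-4$.&Theorem~\ref{thm:E}\\[3pt]
$\ty F_4$&An explicit list.&Theorem~\ref{thm:F}\\[3pt]
$\ty H_4$&An explicit list.&Theorem~\ref{thm:H}\\[3pt]
$\ty G_2$, $\ty H_3$, other $\ty I_2(m)$&Every cell radical is an explicit
module for the Coxeter group.&Proposition~\ref{prop:small}\\
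\end{longtable}

Section~\ref{sec:prelim} proves the sum formula, Theorem~\ref{thm:sum}. It
combines Jantzen's filtration \cite{Jan}, the Orlik--Solomon relations
\cite{OS}, and an identity modelled on Kostant's Laplacian \cite{Kos}. For
Koszul complexes attached to the ordinary Brauer category, see \cite{Pow}.
Section~\ref{sec:classical} treats the classical types, starting from the
ideals and quotients found in \cite{LL}. Section~\ref{sec:exceptional} treats
the other types. The main step there is a multiplicity bound, which turns the
sum formula into a formula for $\mathsf D$. We do not consider $\delta=0$ or
positive characteristic.

\section{Definitions and the sum formula}\label{sec:prelim}

\subsection{Layers}
We keep the models and loop normalizations of \cite{LL}, and fix
$\delta\in\C^\times$. Each algebra has a chain of ideals whose sections, the
\textbf{layers}, are inflations of group algebras. The top layer is $\C[W]$,
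where $W$ is the Coxeter group. Each layer is generated by an idempotent
$f=f^*$, and its labels are the irreducible characters of its coefficient
group. The module $\Delta(\sigma)$ is the projective cover of $L(\sigma)$ over
the quotient by the deeper layers. Its radical is the radical of the cell
form, and the composition factors of this radical lie in higher layers. We
identify $\lambda\in\operatorname{Irr}(W)$ with the corresponding simple
$A$-module.

\begin{lemma}\label{lem:corner}
Let $f$ be the idempotent of a layer, let $\Delta$ be a cell module of a
deeper layer, and let $N$ be the radical of the cell form restricted to
$f\Delta$. If $N=0$, no composition factor of $\Delta$ lies in the layer of
$f$. If the two layers are consecutive, then $[\Delta:L(\eta)]=[N:\eta]$ for
each label $\eta$ of the layer of $f$.
\end{lemma}
\begin{proof}
Since $f=f^*$, we have $N=f\rad\Delta$. The exact functor $M\mapsto fM$ sends
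$L(\eta)$ to $\eta$ and kills the simple modules of higher layers.
\end{proof}

\subsection{Simply laced cell modules}
Let $\Phi$ be a simply laced root system. Roots are taken up to sign. We say
that $a$ \textbf{meets} $b$, and write $a\sim b$, if they are distinct and
not orthogonal. We work over $\mathcal O=\C[z]_{(z-\delta)}$ with loop
parameter $z$, or over its residue field. The following facts are from
\cite{CFW}; see also \cite[Section~3.1]{LL}. We have
\begin{equation}\label{eq:rel}
 r_ae_a=e_a,\quad e_a^2=ze_a,\quad e_ae_b=e_be_a\ (a\perp b),\quad
 e_ae_b=r_{r_ba}e_b\ (a\sim b).
\end{equation}
A \textbf{tetrad} is a set of four orthogonal roots in a subsystem of type
$\ty D_4$. Three orthogonal roots that meet a common root lie in a tetrad.
A root outside a tetrad meets an even number of its members. An orthogonal
set is \textbf{admissible} if it contains every tetrad of which it contains
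three members. For an orthogonal set $S$, put $e_S=\prod_{a\in S}e_a$. Up to a
power of $z$, this element depends only on the admissible closure of $S$.

A label is a pair $\sigma=(Y,\theta)$, taken up to conjugacy. Here $Y$ is
admissible, and $\theta$ is an irreducible character of the stabilizer $N(Y)$
that factors through the coefficient group. The cell module is
\[
 V=\Delta(Y,\theta)=\Ind_{N(Y)}^W\theta=\bigoplus_{Y'\in WY}V_{Y'} .
\]
On $V_{Y'}$, the element $e_a$ acts as $z$ if $a\in Y'$, as $0$ if
$a\perp Y'$, and as $r_{r_ba}$ if $a\sim b\in Y'$. Thus
$V^S:=e_SV=\bigoplus_{Y'\supseteq S}V_{Y'}$. The radical of the cell form is
$\bigcap_{Y'}\ker e_{Y'}$.

Put $Z_Y=\sum_{a\perp Y}r_a$ and $Z=Z_\varnothing$, and let $c_\theta$ be the
scalar of $Z_Y$ on $\theta$. By \cite[Lemma~3.6]{LL} and its proof,
$\Omega=\sum_a(r_a-e_a)$ is central, and for every module $M$,
\begin{equation}\label{eq:Omega}
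 \Omega m=|S|(1-z)m+\sum_{a\perp S}(r_a-e_a)m\qquad(m\in e_SM).
\end{equation}
So $\Omega$ acts on $\Delta(Y,\theta)$ by $|Y|(1-z)+c_\theta$. We write
$\omega(Y,\theta)$ for the value of this scalar at $z=\delta$.

If $|Y|=1$, the radical is the kernel of $\sum_ae_a=Z+\delta-1-c_\theta$, as
in \cite{DWH,LL}. By Lemma~\ref{lem:corner},
\begin{equation}\label{eq:single}
 d((Y,\theta),\lambda)=
 \begin{cases}[\Ind_{N(Y)}^W\theta:\lambda]&\text{if }\delta=1+c_\theta-c_\lambda,\\
 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A complex and its Laplacian}
Let $[S]$ be the exterior product of the members of an orthogonal set $S$, in
some order. Let $\partial$ be the odd derivation with $\partial a=1$ for every
root $a$. Define $O(S)$ as the quotient of $\Lambda(\C^S)$ by the ideal
generated by $[D]$ and $\partial[D]$, for all tetrads $D\subseteq S$.

Fix an admissible set $X$. For a module $M$, consider the graded
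$N(X)$-module $\bigoplus_Se_{X\cup S}M\otimes[S]$, where $S$ runs over the
orthogonal subsets of $X^\perp$. It carries the operators
\[
 \partial(m\otimes[S])=m\otimes\partial[S],\qquad
 \dd(m\otimes[S])=\sum_{a\perp X\cup S}e_am\otimes a\wedge[S],
\]
both of square zero. Let $C(M)$ be its quotient by the span of
\[
 m\otimes[D]\wedge[S],\qquad m\otimes\partial[D]\wedge[S]
 \qquad(m\in e_{X\cup D\cup S}M),
\]
where $D$ is a tetrad and $X,D,S$ are mutually orthogonal. All sets that occur
in one such relation, once $X$ is adjoined, have the same admissible closure.
Hence $C(M)=\bigoplus_Ue_UM\otimes O_U$, with $U\supseteq X$ admissible and
$O_U$ independent of $M$. In particular, $C$ is an exact functor. For a cell
module,
\begin{equation}\label{eq:CV}
 C(V)=\bigoplus_{Y'\supseteq X}V_{Y'}\otimes O(Y'\setminus X).
\end{equation}

\begin{lemma}\label{lem:laplace}
The operators $\partial$ and $\dd$ descend to $C(M)$, where
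\[
 \partial\dd+\dd\partial=Z_X-\Omega+|X|(1-z).
\]
Here $Z_X$ acts through $N(X)$, and $\Omega$ acts on $M$.
\end{lemma}
\begin{proof}
The relations are stable under $\partial$. A root orthogonal to three members
of $D$ is either the fourth member or orthogonal to $D$. Therefore
\[
 \dd(m\otimes\partial[D]\wedge[S])=4z\,m\otimes[D]\wedge[S]
 +\sum_{a\perp X\cup D\cup S}e_am\otimes a\wedge\partial[D]\wedge[S],
\]
and the relations are stable under $\dd$.

For $c\in X^\perp\setminus S$, let $k(c)\le4$ be the number of members of $S$
that meet $c$. By \eqref{eq:Omega}, the right side of the identity sends
$m\otimes[S]$ to
\[
 |S|z\,m\otimes[S]+\sum_{a\perp X\cup S}e_am\otimes[S]
 +\sum_{k(c)\ge1}r_cm\otimes r_c[S].
\]
The left side gives the same first two terms. It gives one further term for
each $b\in S$ and each $a\sim b$ orthogonal to $X\cup(S\setminus\{b\})$, namely
$e_am$ tensored with $[S]$ with $b$ replaced by $a$. By \eqref{eq:rel}, this is
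$r_cm\otimes r_c[S]$ with $c=r_ba$. These are exactly the terms with $k(c)=1$.

Suppose that $c$ meets two members $b,b'$ of $S$, and put $c'=r_br_{b'}c$. By
\eqref{eq:rel}, $r_cm=e_{r_bc}m=r_{c'}m$. Also, $r_cr_{c'}$ interchanges $b$
and $b'$. If $k(c)=2$, the terms for $c$ and $c'$ therefore cancel. If
$k(c)=4$, then $S$ contains a tetrad, and the term is zero. If $k(c)=3$, the
three members met by $c$ lie in a tetrad $D$, and $S\setminus D$ is orthogonal
to $D$. The operations $c\mapsto c'$ produce four roots in all. Their
reflections agree on $m$, and their actions on $D$ differ by the Klein
four-group. The four terms add up to
$\pm r_c(m\otimes\partial[D]\wedge[S\setminus D])=0$.
\end{proof}

\subsection{The sum formula}
Let $V$ be $\Delta(\sigma)$ over $\mathcal O$, and let $V^*$ be its
contragredient. The cell form is generically nondegenerate \cite{CFW}, so it
embeds $V$ in $V^*$. Put $j(\sigma,\tau)=[V^*/V:L(\tau)]$. This is the
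multiplicity of $L(\tau)$ in the sum of the positive terms of the Jantzen
filtration. The first of these terms is the radical, so
\begin{equation}\label{eq:support}
 j(\sigma,\tau)>0\quad\Longleftrightarrow\quad d(\sigma,\tau)>0
 \qquad(\sigma\ne\tau).
\end{equation}

\begin{definition}\label{def:kappa}
For $S\ne\varnothing$, put
$\Gamma(S)=\sum_i(-1)^i\ker(\partial|O^i(S))$. Let $\sigma=(Y,\theta)$ and
$\rho=(X,\eta)$. If $|X|<|Y|$ and $\omega(\sigma)=\omega(\rho)$, let
$\kappa(\sigma,\rho)$ be the multiplicity of $\eta$ in the virtual
$N(X)$-module
\[
 \bigoplus_{Y'\in WY,\ Y'\supseteq X}V_{Y'}\otimes\Gamma(Y'\setminus X).
\]
Otherwise put $\kappa(\sigma,\rho)=0$.
\end{definition}

Thus $\kappa$ involves only characters of subgroups of $W$. For example,
$\Gamma(S)$ is $1$ for a singleton, $1-\sgn$ for a pair, and
$(4)-(31)+(211)$ for a tetrad, as a character of the symmetric group of $S$.

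\begin{theorem}\label{thm:sum}
In every simply laced type,
$j(\sigma,\tau)=\sum_\rho\kappa(\sigma,\rho)\,d(\rho,\tau)$.
\end{theorem}
\begin{proof}
Fix $\rho=(X,\eta)$. For a module $M$ of finite length, put
\[
 \chi(M)=\sum_i(-1)^i\operatorname{length}\Hom_{N(X)}(\eta,C^i(M)).
\]
This function is additive. If $S\ne\varnothing$, then $(O(S),\partial)$ is
exact, because $\partial a=1$. By \eqref{eq:CV}, $\chi$ is $1$ on
$\Delta(\rho)$ and $0$ on the other cell modules. So $\chi(M)$ is the
coefficient of $[\Delta(\rho)]$ in $[M]$, and we must prove
$\chi(V^*/V)=\kappa(\sigma,\rho)$.

If $|X|\ge|Y|$, then $C(V)\to C(V^*)$ is an isomorphism. Assume $|X|<|Y|$. Let
$F\subseteq F_*$ be obtained by applying $\Hom_{N(X)}(\eta,-)$ to
$C(V)\subseteq C(V^*)$. Restriction of functionals identifies $e_SV^*$ with
$(V^S)^*$. This identifies $C(V^*)$ with
$\bigoplus_{Y'}V_{Y'}^*\otimes O(Y'\setminus X)$, and $\dd$ with multiplication
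by $z\sum_{a\in Y'\setminus X}a$. The anticommutator of this multiplication
with the derivation of $O(Y'\setminus X)$ is the unit $z|Y'\setminus X|$.
Hence $(F_*,\dd)$ is exact.

The complex $(F,\partial)$ is exact by \eqref{eq:CV}. Put
$K^i=\ker(\partial|F^i)$. By Lemma~\ref{lem:laplace}, $\partial\dd$ acts on
$K^i$ by
\[
 x=c_\eta-c_\theta+(|Y|-|X|)(z-1)\ne0 .
\]
Therefore the modules $F_0^i=K^i\oplus\dd K^{i-1}$ form an exact subcomplex of
$(F,\dd)$, and $\partial$ induces $F^i/F_0^i\cong K^{i-1}/xK^{i-1}$. The
complex $F_*/F_0$ is exact and of finite length, so its Euler characteristic
vanishes. Consequently
\[
 \chi(V^*/V)=-\sum_i(-1)^i\operatorname{length}(F^i/F_0^i)
 =\operatorname{ord}_{z=\delta}(x)\sum_i(-1)^i\operatorname{rank}K^i .
\]
The order of $x$ is $1$ if $\omega(\sigma)=\omega(\rho)$, and $0$ otherwise.
\end{proof}

\section{Classical types}\label{sec:classical}

\subsection{Type \texorpdfstring{$\ty A_{n-1}$}{A}}
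For $x\in\C$, let $b_x(\lambda,\mu)$ be the multiplicity of the Specht module
$S^\mu$ as a composition factor of the cell module of $B_{|\mu|}(x)$ labelled
by $\lambda$. We put it equal to $0$ if there is no such cell module. For
bipartitions $\alpha=(\alpha^+,\alpha^-)$ and $\gamma=(\gamma^+,\gamma^-)$,
define $w_x(\alpha,\gamma)$ in the same way, using the walled Brauer algebra
with $|\gamma^+|$ and $|\gamma^-|$ strands.

\begin{theorem}[\cite{Mar,CD}]\label{thm:A}
The numbers $b_x$ $(x\in\C)$ and $w_x$ $(x\in\C^\times)$ are $0$ or $1$, and
are given by explicit cap diagrams. For $x\ne0$, they are the decomposition
numbers of the ordinary and walled Brauer algebras on any number of strands.
\end{theorem}

The next lemma is the truncation argument of \cite{BCD}. Consider the category
whose objects are words in two colours $+$ and $-$. Its morphisms are spanned
by Brauer diagrams in which every strand joins equal colours. Loops of the two
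colours have values $x$ and $y$.

\begin{lemma}\label{lem:product}
In the endomorphism algebra of a finite direct sum of words, the decomposition
numbers are $b_x(\alpha^+,\gamma^+)\,b_y(\alpha^-,\gamma^-)$. This includes
the cases $x=0$ and $y=0$.
\end{lemma}
\begin{proof}
Let $\mathbf B_x$ be the endomorphism algebra of $\bigoplus_{r\le n}[r]$ in the
Brauer category, with $n$ large. For every $x$ it is cellular, with a simple
module $L(\mu)$ for each $|\mu|\le n$. The idempotent of $[|\mu|]$ sends
$L(\mu)$ to $S^\mu$, so the decomposition numbers of $\mathbf B_x$ are $b_x$.
Those of $\mathbf B_x\otimes\mathbf B_y$ are the stated products. Sorting the
letters of each word shows that our algebra is Morita equivalent to an
idempotent truncation of this tensor product. Truncation sends cell modules to
cell modules or zero, and preserves the multiplicities of the simple modules
that survive.
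\end{proof}

\subsection{Type \texorpdfstring{$\ty B_n$}{B}}
Let $C_\epsilon=C_\epsilon(n,\delta/2)$, $\epsilon=\pm$, be the two-colour
algebras of \cite[Definition~2.14]{LL}. Their labels are the bipartitions of
$n,n-2,\ldots$. Lemma~\ref{lem:product} applies to $C_+$. The algebra $C_-$ is
a product of matrix algebras over walled Brauer algebras
\cite[proof of Proposition~2.19]{LL}. Their decomposition numbers are therefore
\[
 d_+(\alpha,\gamma)=b_{\delta/2}(\alpha^+,\gamma^+)\,b_{\delta/2}(\alpha^-,\gamma^-),
 \qquad d_-(\alpha,\gamma)=w_{\delta/2}(\alpha,\gamma).
\]
Let $\pi:\Br(\ty D_m;\delta)\to B_m(\delta)$ be the homomorphism that
identifies the two fork nodes. It maps the ideal $\Theta$ generated by the
product of the two fork contractions isomorphically onto the horizontal ideal
\cite[Section~2.4]{LL}. For $A=\Br(\ty B_n;\delta)\subseteq\Br(\ty D_{n+1};\delta)$,
\cite[Theorem~2.3]{LL} gives $\Theta\subseteq A$ and
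$A/\Theta\cong C_+\times_{\C[W]}C_-$.

It follows that the cell modules of $A$ are pulled back from $C_+$, $C_-$ and
$B_{n+1}(\delta)$. We write their labels as $\alpha_+$, $\alpha_-$, and
$\lambda_\Theta$ with $|\lambda|=n-1,n-3,\ldots$. If $|\alpha|=n$, then
$\alpha_+=\alpha_-$ is the character $\alpha$ of $W$.

\begin{theorem}\label{thm:B}
In type $\ty B_n$, we have
\[
 d(\alpha_\epsilon,\gamma_\epsilon)=d_\epsilon(\alpha,\gamma),\qquad
 d(\lambda_\Theta,\mu_\Theta)=b_\delta(\lambda,\mu),\qquad
 d(\lambda_\Theta,(\nu,\varnothing))=\sum_{\mu=\nu+\square}b_\delta(\lambda,\mu)
 \quad(\nu\vdash n).
\]
All other decomposition numbers are zero.
\end{theorem}
\begin{proof}
The maps $A\to C_\epsilon$ are surjective, which gives the first formula. The
image $\pi(A)$ contains the horizontal ideal of $B_{n+1}(\delta)$. So the
simple modules $L(\mu)$ with $|\mu|<n+1$ stay simple and distinct over $A$.
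If $\mu\vdash n+1$, then $A$ acts on $S^\mu$ through $W\to\Sym_n$, and the
branching rule gives $\bigoplus_{\mu=\nu+\square}(\nu,\varnothing)$.
\end{proof}

\subsection{Type \texorpdfstring{$\ty C_n$}{C}}
The labels are the bipartitions of size at most $n$. The case $n=2$ is the
algebra of type $\ty I_2(4)$ \cite[Proposition~3.20]{LL}.

\begin{theorem}\label{thm:C}
In type $\ty C_n$, we have
$d(\alpha,\gamma)=b_{Q_+}(\alpha^+,\gamma^+)\,b_{Q_-}(\alpha^-,\gamma^-)$.
\end{theorem}
\begin{proof}
We lift the basis changes of \cite[Lemmas~2.9--2.10]{LL} to an isomorphism of
algebras. Take $x=Q_+$ and $y=Q_-$ in Lemma~\ref{lem:product}. Let $E$ be the
endomorphism algebra of $(\mathbf1\oplus X_+\oplus X_-)^{\otimes n}$, where
$X_\pm$ are the one-letter words. A basis of $E$ consists of the partial
matchings of $2n$ vertices with edges coloured $\pm$. Unmatched vertices
correspond to $\mathbf1$.

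A symmetric diagram is a partial matching of $2n$ mirror orbits, made of signed
edges and singletons \cite[Definition~2.5]{LL}. Make the substitutions
\begin{align*}
 \text{singleton}&\longmapsto\sqrt\delta\cdot(\text{unmatched vertex}),\\
 \text{edge of sign }\varepsilon&\longmapsto
 (\text{two unmatched vertices})+(\text{edge }+)+\varepsilon\,(\text{edge }-),
\end{align*}
and expand multilinearly. In a product, the colour must be constant along each
component. A path of signed edges gives the edge with the product sign. A path
ending at one singleton gives a singleton, and a path between two singletons
gives $\delta$. A cycle of sign $\varepsilon$ gives $1+Q_++\varepsilon Q_-$,
which is $\delta^2$ for $\varepsilon=1$ and $\delta$ for $\varepsilon=-1$.
These are the multiplication rules for symmetric diagrams, so we obtain a
homomorphism to $E$.

It is block triangular with respect to the number of edges, with invertible
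diagonal blocks. Hence it is an isomorphism. It matches the filtrations by
through strands. On the coefficient groups it is the usual decomposition of a
hyperoctahedral group algebra by colours. So it matches the cell modules, and
Lemma~\ref{lem:product} applies.
\end{proof}

\subsection{Type \texorpdfstring{$\ty D_n$}{D}}
Let $F_\epsilon\subset C_\epsilon$ be the fixed algebra of colour reversal. By
\cite[Section~2.4]{LL}, $C_\epsilon=F_\epsilon\rtimes\langle T_1\rangle$ with
$T_1^2=1$, and $A/\Theta\cong F_+\times_{\C[W]}F_-$. Write
$\bar\alpha=(\alpha^-,\alpha^+)$. The algebra $F_\epsilon$ has one label over
each pair $\alpha\ne\bar\alpha$, and two \textbf{split} labels over each
$\alpha=\bar\alpha$. The two families share the labels of size $n$. The other
labels of $A$ are $\lambda_\Theta$ with $|\lambda|=n-2,n-4,\ldots$. For
$\mu\vdash n$, let $\mu_\Theta$ denote the character $\{\mu,\varnothing\}$
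of $W$.

\begin{theorem}\label{thm:D}
In type $\ty D_n$, we have $d(\lambda_\Theta,\mu_\Theta)=b_\delta(\lambda,\mu)$.
If $\sigma\ne\tau$ are labels of $F_\epsilon$ over $\alpha$ and $\gamma$, then
\[
 d(\sigma,\tau)=\begin{cases}
 d_\epsilon(\alpha,\gamma)+d_\epsilon(\alpha,\bar\gamma)&\text{if neither is split},\\
 d_\epsilon(\alpha,\gamma)&\text{if exactly one is split},\\
 \min\bigl\{1,\sum_\rho\kappa(\sigma,\rho)d(\rho,\tau)\bigr\}&\text{if both are split}.
 \end{cases}
\]
All other off-diagonal entries are zero.
\end{theorem}
\begin{proof}
The cell modules are pulled back along the surjections onto $B_n(\delta)$,
$F_+$ and $F_-$. This proves the first and last assertions.

Colour reversal interchanges the simple $C_\epsilon$-modules $L(\gamma)$ and
$L(\bar\gamma)$. By Clifford theory, $L(\gamma)$ stays simple over $F_\epsilon$
if $\gamma\ne\bar\gamma$. Otherwise it is a sum of two simple modules, which
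are interchanged by $T_1$. Restriction respects the ideal chains, heads and
projectivity. So $\Delta(\alpha)$ restricts to the sum of the cell modules over
$\alpha$. Restricting a composition series gives the first two cases.

In the third case, the two labels $\sigma',\sigma''$ over $\alpha$ satisfy
$d(\sigma',\tau)+d(\sigma'',\tau)=d_\epsilon(\alpha,\gamma)\le1$. Now apply
\eqref{eq:support} and Theorem~\ref{thm:sum}. The sum involves only labels
$\rho$ with fewer roots than $\sigma$, so the recursion terminates.
\end{proof}

\section{Exceptional and dihedral types}\label{sec:exceptional}

\subsection{Types \texorpdfstring{$\ty E_6,\ty E_7,\ty E_8$}{E6, E7, E8}: the recursion}
Here the orbit of an admissible set is determined by its size, and we write
$\Delta(|Y|,\theta)$. We use the descriptions of the coefficient groups in
\cite[Sections~3.1--3.4]{LL}. The symbol $n_c$ denotes an irreducible character
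of $W$ of degree $n$ on which $Z$ acts by $c$.

\begin{theorem}\label{thm:E}
Let $\sigma=(Y,\theta)\ne\tau$. If $|Y|=1$, the nonzero entries
$d(\sigma,\tau)$ are given by \eqref{eq:single}. If $|Y|\ge2$, then
\[
 d(\sigma,\tau)=\min\Bigl\{1,\ \sum_\rho\kappa(\sigma,\rho)\,d(\rho,\tau)\Bigr\},
\]
with exactly one exception: in type $\ty E_8$ at $\delta=-4$, we have
$[\Delta(2,(42)):972_{20}]=2$.
\end{theorem}

This determines $\mathsf D$ by induction on $|Y|$. By \eqref{eq:support} and
Theorem~\ref{thm:sum}, it suffices to compute the exceptional entry and to
prove $d(\sigma,\tau)\le1$ in all other cases with $|Y|\ge2$. Since
$e_XL(X,\eta)=\eta$, we have
\begin{equation}\label{eq:bound}
 d(\sigma,(X,\eta))\le[V^X:\eta]_{N(X)}.
\end{equation}
Moreover, the left side vanishes unless $\omega(\sigma)=\omega(X,\eta)$. We
shall list the cases in which the right side can exceed one, and treat each
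of them.

Let $P$ be the reflection subgroup of type $\ty D_5$, $\ty D_6\ty A_1$ or
$\ty D_8$, and put $k=5,6,8$ respectively. A partition $\nu\vdash k$ gives a
character of $P$ that is trivial on the sign changes. In type $\ty E_7$, we
also prescribe the value $\epsilon=\pm1$ of the $\ty A_1$ reflection. The sum
$Z_P$ of the reflections in $P$ acts on this character by $c_\nu=2\ct(\nu)$,
plus $\epsilon$ in type $\ty E_7$. Here $\ct$ is the content sum.

Table~\ref{tab:R} lists the characters $R(\nu)=\Ind_P^W\nu$. These inductions
are part of the induce/restrict matrices of \cite{Alv}. Within one type, equal
symbols in the table denote the same character. The omitted rows are obtained
by tensoring with the sign character, which conjugates $\nu$ and negates
$\epsilon$ and $c$.

\begin{longtable}{@{}llrl@{}}
\caption{The characters $R(\nu)$; in type $\ty E_7$, $\epsilon=+1$.}\label{tab:R}\\
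\toprule Type&$\nu$&$c_\nu$&$R(\nu)$\\\midrule\endfirsthead
\toprule Type&$\nu$&$c_\nu$&$R(\nu)$\\\midrule\endhead
\bottomrule\endfoot
$\ty E_6$&$5$&$20$&$1_{36}+6_{24}+20_{18}$\\
&$41$&$10$&$20_{18}+64_9+24_6$\\
&$32$&$4$&$15_{12}+60_6+60_0$\\
&$311$&$0$&$81_4+81_{-4}$\\\midrule
$\ty E_7$&$6$&$31$&$1_{63}+27_{35}+35_{27}$\\
&$51$&$19$&$27_{35}+120_{21}+168_{15}$\\
&$42$&$11$&$35_{27}+168_{15}+280_9+84_3$\\
&$411$&$7$&$210_{15}+420_3$\\
&$33$&$7$&$105_{15}+210_3$\\
&$321$&$1$&$280_9+512_0+216_{-7}$\\
&$222$&$-5$&$84_3+216_{-7}+15_{-21}$\\
&$3111$&$-5$&$105_3+336_{-3}+189_{-13}$\\
&$2211$&$-9$&$378_{-5}+189_{-17}$\\
&$21^4$&$-17$&$189_{-13}+105_{-21}+21_{-33}$\\
&$1^6$&$-29$&$56_{-27}+7_{-45}$\\\midrule
$\ty E_8$&$8$&$56$&$1_{120}+84_{60}+50_{48}$\\
&$71$&$40$&$35_{72}+210_{48}+700_{36}$\\
&$62$&$28$&$84_{60}+300_{36}+1344_{30}+972_{20}$\\
&$611$&$24$&$567_{40}+2268_{20}$\\
&$53$&$20$&$700_{36}+2240_{18}+840_{12}$\\
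&$44$&$16$&$50_{48}+972_{20}+700_{12}+168_0$\\
&$521$&$14$&$1344_{30}+4096_{15}+3200_6$\\
&$5111$&$8$&$525_{24}+2100_{12}+2100_0$\\
&$431$&$8$&$1050_{24}+4200_{12}+4200_0$\\
&$422$&$4$&$972_{20}+3200_6+2688_0+700_{-12}$\\
&$4211$&$0$&$6075_8+6075_{-8}$\\
&$332$&$0$&$2835_8+2835_{-8}$\\
\end{longtable}

We need one more induce/restrict entry. In type $\ty E_8$, the fixed space of
a reflection $r_a$ decomposes under $W(a^\perp)$ as
\begin{equation}\label{eq:972}
 (972_{20})^{r_a}=35_{27}+168_{15}+280_9+84_3 .
\end{equation}

We denote the characters of $\Sym_3$ by $1,\st,\sgn$. For such a character
$\phi$, let $\hat\phi\in\{(4),(22),(1^4)\}$ be its inflation to $\Sym_4$.

\subsection{Types \texorpdfstring{$\ty E_6,\ty E_7,\ty E_8$}{E6, E7, E8}: singular vectors}
Call $v\in V$ \textbf{singular} if $e_av=0$ for all $a$. In this subsection,
$Y$ is a pair or a tetrad, and $t=|Y|$. We write $v_Y$ and $v^a$ for the
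projections of $v$ to $V_Y$ and $V^a$.

A root outside $Y\cup Y^\perp$ meets either all or exactly half of the members
of $Y$. Put $(Bv)_Y=\frac1t\sum_c(r_cv)_Y$, summed over the roots of the first
kind. Then $B$ commutes with $W$. For $a\in Y$, let $h_a=\sum_c(r_cv)_Y$,
summed over the roots of the second kind that meet $a$. We claim that
\begin{equation}\label{eq:ea}
 (e_av)_Y=\delta v_Y+(Bv)_Y+\tfrac2t\,h_a .
\end{equation}
Indeed, the other fibres sent to $V_Y$ by $e_a$ are the $V_{r_cY}$ with
$c\sim a$, and $e_a$ acts there as $r_c$. The number of roots $c$ that give a
fixed fibre equals the number of members of $Y$ met by $c$.

\begin{lemma}\label{lem:pure}
If $v\ne0$ is singular and $Bv=\beta v$, then
$t-1+c_\theta-\frac t2(\delta+\beta)$ is an eigenvalue of $Z_{\{a\}}$ on $V^a$.
\end{lemma}
\begin{proof}
By \eqref{eq:ea}, $h_a=-\frac t2(\delta+\beta)v_Y$ for every $a\in Y$. Let $h$
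be the sum of $(r_cv)_Y$ over all roots of the second kind. Then
$\sum_ah_a=\frac t2h$, so $h=2h_a$. Hence
\[
 (Z_{\{a\}}v^a)_Y=(t-1+c_\theta)v_Y+h-h_a
 =\bigl(t-1+c_\theta-\tfrac t2(\delta+\beta)\bigr)v_Y
\]
for all $Y\ni a$. Finally, $v^a\ne0$ for some $a$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $t=2$ and $c_\lambda=\omega(Y,\theta)$. Every $\lambda$-isotypic vector in
$\rad V$ is singular. Thus $[V:L(\lambda)]$ is the multiplicity of $\lambda$ in
the space of singular vectors, and the other copies of $\lambda$ lie in the
head.
\end{lemma}
\begin{proof}
The hypothesis makes $\delta$ rational. Give $V$ a $W$-invariant Hermitian
inner product with orthogonal fibres. The operator
$T_a=Z_{\{a\}}-1-c_\theta$ on $V^a$ is self-adjoint. For $Y=\{a,b\}$,
\eqref{eq:ea} reads
\[
 (e_bv)_Y=((\delta+T_a)v^a)_Y+(Bv)_Y,
\]
and the last term vanishes when $v\in V^a$.

Let $v\in\rad V$ be $\lambda$-isotypic, and put $u_a=e_av$. Since $e_bu_a=0$
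for $b\perp a$, we get $(\delta+T_a)u_a=0$. Also
$\sum_au_a=(Z-\Omega)v=0$, so $(u_a)_Y+(u_b)_Y=0$. Therefore
\[
 0=\sum_a\langle u_a,(\delta+T_a)v^a\rangle
 =\sum_{(a,b)}\bigl\langle(u_a)_{\{a,b\}},(u_b-Bv)_{\{a,b\}}\bigr\rangle
 =-\sum_a\|u_a\|^2 .\qedhere
\]
\end{proof}

\subsection{Types \texorpdfstring{$\ty E_6,\ty E_7,\ty E_8$}{E6, E7, E8}: the pair layer}
Take $Y=\{\varepsilon_{k-1}\pm\varepsilon_k\}$ in the root system of $P$. Then
$N(Y)\le P$, and $\theta$ is a partition of $k-2$, together with a sign
$\epsilon$ in type $\ty E_7$. By Pieri's rule,
\begin{equation}\label{eq:pair}
 V|_W=\bigoplus_{\nu/\theta\text{ a horizontal two-strip}}R(\nu).
\end{equation}
The roots of $P$ are those of $Y$, those of $Y^\perp$, and those of the first
kind. So $B$ acts on $R(\nu)$ by $(c_\nu-c_\theta-2)/2$. Let $\Sigma_\theta$ be
the spectrum of $T_a$. If $c_\lambda=\omega(Y,\theta)$ and the copy of
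$\lambda$ in $R(\nu)$ is singular, Lemma~\ref{lem:pure} gives
\begin{equation}\label{eq:test}
 (c_\lambda-c_\nu)/2\in\Sigma_\theta .
\end{equation}

The $W(a^\perp)$-module $V^a$ is as follows. In type $\ty E_6$, it is
$\Ind_{\Sym_4\times\Sym_2}^{\Sym_6}(\hat\theta\boxtimes1)$. In type $\ty E_8$,
it is the character $R(\theta)$ of $W(\ty E_7)$ with $\epsilon=+1$. In type
$\ty E_7$, the coordinates of $a^\perp$ and of $P$ differ by triality on their
common $\ty D_4$. Triality carries $\theta=(31)$ and $(211)$ to halves of
$\{2,2\}$ and $\{11,11\}$, and the other $\theta$ to $\{\theta,\varnothing\}$.
The constituents of $V^a$ are obtained by adding a horizontal two-strip to one
component if $\epsilon=+1$, and a box to each component if $\epsilon=-1$. In
all cases $V^a$ is multiplicity free, and content sums or Table~\ref{tab:R}
give $\Sigma_\theta$.

Table~\ref{tab:pair} lists every repeated constituent of \eqref{eq:pair}. Each
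occurs twice, except $972_{20}$, which occurs three times.

\begin{longtable}{@{}lllll@{}}
\caption{Repeated constituents in the pair layer.}\label{tab:pair}\\
\toprule Type&$\theta$&$\lambda$&$(c_\lambda-c_\nu)/2$&$\Sigma_\theta$\\\midrule\endfirsthead
\toprule Type&$\theta$&$\lambda$&$(c_\lambda-c_\nu)/2$&$\Sigma_\theta$\\\midrule\endhead
\bottomrule\endfoot
$\ty E_6$&$3$&$20_{18}$&$-1,4$&$8,2,-2$\\
&$21$&$60_0$&$\pm2$&$4,-1,-4$\\\midrule
$\ty E_7$&$4,+$&$27_{35},35_{27},168_{15}$&$\pm2,8$&$16,4,0,-4$\\
&$31,+$&$168_{15},280_9$&$-1,\pm2,4$&$8,0,-4$\\
&$22,+$&$280_9,84_3,216_{-7}$&$-1,\pm4$&$8,0,-2,-8$\\
&$1^4,+$&$189_{-13}$&$2,-4$&$4,0,-8$\\
&$31,-$&$189_{13},216_7$&$1,-2,4$&$8,2,-4$\\
&$211,-$&$280_{-9}$&$1,-4$&$4,-2,-8$\\\midrule
$\ty E_8$&$6$&$84_{60}$&$2,16$&$32,4,-4$\\
&$51$&$700_{36},1344_{30}$&$1,-2,8$&$16,2,-4$\\
&$42$&$1344_{30},972_{20},3200_6$&$1,2,-4,8$&$16,4,-2,-8$\\
&$321$&$3200_6,2688_0,4200_0$&$1,\pm2,\pm4$&$8,-1,-8$\\
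&$222$&$700_{-12}$&$2,-8$&$8,-2,-16$\\
&$3111$&$2100_0,3200_{-6}$&$-1,\pm4$&$8,2,-8$\\
&$21^4$&$1344_{-30}$&$-1,-8$&$4,-4,-16$\\
\end{longtable}

In every row the last two columns are disjoint, so \eqref{eq:test} fails. By
Lemma~\ref{lem:positive}, at least one copy of $\lambda$ lies in the head
whenever $c_\lambda=\omega(Y,\theta)$. This proves $[V:L(\lambda)]\le1$, except
for $\theta=(42)$ and $\lambda=972_{20}$. There $\delta=-4$, and we obtain the
bound $2$.

In this last case, consider the $\lambda$-isotypic parts of the maps
\[
 V\xrightarrow{\ v\mapsto(e_av)_a\ }\bigoplus_aV^a\xrightarrow{\ \text{sum}\ }V .
\]
The composite is $Z-\Omega=0$, and the second map is onto. By \eqref{eq:972}
and Table~\ref{tab:R}, the three multiplicities of $\lambda$ are $3,4,3$. So
the image of the first map contains $\lambda$ at most once, and its kernel
contains $\lambda$ at least twice. The exceptional entry is therefore $2$.

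\subsection{Types \texorpdfstring{$\ty E_6,\ty E_7,\ty E_8$}{E6, E7, E8}: the deeper layers}
\subsubsection*{Full frames}
Reduce the root lattice modulo $2$. The $135$ frames of $\ty E_7$ correspond to
the Lagrangian subspaces for $\mathrm{Sp}_6(2)$. The $2025$ frames of
$\ty E_8$ correspond to the totally singular three-spaces for
$\mathrm O_8^+(2)$. By Witt's theorem, any two such subspaces are interchanged
by an isometry. Hence both permutation modules are multiplicity free.

\subsubsection*{Triples and tetrads}
Let $\Psi$ be a subsystem of type $\ty D_4$, with stabilizer $K$. The group $K$
permutes the three tetrads of $\Psi$, and in type $\ty E_8$ also those of
$\Psi^\perp$. We regard characters $\phi$ of $\Sym_3$, or of $\Sym_3^2$ in
type $\ty E_8$, as characters of $K$, and put $I(\phi)=\Ind_K^W\phi$. As
$W$-modules,
\begin{align*}
 \ty E_6:\quad&\Delta(4,1)=I(1)+I(\st);\\
 \ty E_7:\quad&\Delta(3,\theta)=I(\theta),\quad\Delta(4,1)=I(1)+I(\st),\quad
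 \Delta(4,\sgn)=\sgn\otimes(I(\sgn)+I(\st));\\
 \ty E_8:\quad&\Delta(4,\theta)=I(1,\theta)+I(\st,\theta).
\end{align*}
On the two summands of a tetrad module, $B$ acts by $2$ and $-1$.

Three conjugates of the root system of $P$ contain $\Psi\cup\Psi^\perp$. They
are permuted transitively by $K$, and every other root lies in exactly one of
them. Take $P$ to be one of these, and put $K_1=K\cap P$. Then $I(\phi)$ embeds
in $\Ind_{K_1}^W\phi=\bigoplus_\nu R(\nu)$. The Littlewood--Richardson rule
gives the following partitions $\nu$, with $\epsilon=+1$ in type $\ty E_7$.
The number $c_\phi$ is the scalar of the reflection sum of
$\Psi\cup\Psi^\perp$ on $\phi$.
\[
\begin{array}{c|c|r|l}
\text{type}&\phi&c_\phi&\nu\\\hline
\ty E_6&1&12&5,\ 41\\
&\st&0&32,\ 221\\\hline
\ty E_7&1&15&6,\ 51,\ 42\\
&\st&3&42,\ 321,\ 222\\
&\sgn&-9&3111,\ 21^4\\\hline
\ty E_8&(1,1)&24&8,\ 71,\ 62,\ 53,\ 44\\
&(1,\st),\ (\st,1)&12&62,\ 521,\ 422\\
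&(\st,\st)&0&44,\ 431,\ 422,\ 3311,\ 3221,\ 2^4\\
&(1,\sgn)&0&5111,\ 41^4\\
&(\st,\sgn)&-12&3311,\ 321^3,\ 2^21^4
\end{array}
\]

\begin{lemma}\label{lem:compress}
Each of these $I(\phi)$ is multiplicity free. If a constituent $\lambda$ of
$I(\phi)$ occurs in only one $R(\nu)$ of its row, then
$3c_\nu=c_\lambda+2c_\phi$.
\end{lemma}
\begin{proof}
The element $Z_P$ acts on $\Hom_{K_1}(\phi,\lambda)$ as a self-adjoint
operator. Its eigenvalues are the $c_\nu$ for which $\lambda$ occurs in
$R(\nu)$. The three $K$-conjugates of $Z_P$ add up to $Z$ plus twice the
reflection sum of $\Psi\cup\Psi^\perp$. Hence
\[
 \langle(3Z_P-c_\lambda-2c_\phi)u,u\rangle=0\qquad(u\in\Hom_K(\phi,\lambda)).
\]
This proves the second assertion. By Table~\ref{tab:R},
$\Hom_{K_1}(\phi,\lambda)$ has dimension at most two. When it has dimension
two, the two eigenvalues differ, so the displayed form is not identically
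zero. Then $\Hom_K(\phi,\lambda)$ is a proper subspace.
\end{proof}

A repeated constituent of a tetrad module must therefore occur once in each
summand. By Table~\ref{tab:R}, the candidates are the constituents of $R(42)$
for $\Delta(4,1)$ in type $\ty E_7$, and those of $R(62)$ and $R(422)$ for
$\Delta(4,1)$ and $\Delta(4,\st)$ in type $\ty E_8$. The equation in
Lemma~\ref{lem:compress} excludes $168_{15}$ and $280_9$ in the first case,
$300_{36}$ and $1344_{30}$ in the second, and $3200_6$ and $2688_0$ in the
third. Six cases remain. In each, the equation $c_\lambda=\omega(Y,\theta)$
fixes $\delta$.

Four of them concern $V=\Delta(4,1)$. In type $\ty E_7$, the constituents of
$V^a$ are the five characters $\{\alpha,\alpha'\}$ of $W(\ty D_6)$ with even
rows. In type $\ty E_8$, $V^a$ is the module $I(1)$ of type $\ty E_7$. For a
pair $X$, the module $V^X$ is the permutation module on the two-subsets of
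four or six points. So the eigenvalues of $Z_X$ on $V^X$ lie in the following
sets.
\[
\begin{array}{c|l|l}
&|X|=1&|X|=2\\\hline
\ty E_7&30,14,10,2,-6&13,5,1\\
\ty E_8&63,35,27,21,15,9,3&30,18,10
\end{array}
\]
A composition factor $L(X,\eta)$ requires $c_\eta=c_\lambda-|X|(1-\delta)$.
The next table gives these values, and the two values in Lemma~\ref{lem:pure}.
\[
\begin{array}{c|c|r|c|c|c}
&\lambda&\delta&c_\eta,\ |X|=1&c_\eta,\ |X|=2&\text{Lemma~\ref{lem:pure}}\\\hline
\ty E_7&35_{27}&-5&21&15&12,\ 18\\
\ty E_7&84_3&1&3&3&0,\ 6\\
\ty E_8&84_{60}&-11&48&36&33,\ 39\\
\ty E_8&972_{20}&-1&18&16&13,\ 19
\end{array}
\]
No value lies in the required set. Thus all composition factors of $\rad V$
lie in the top layer, and $\rad V$ consists of singular vectors. Neither
eigenspace of $B$ contains a nonzero singular vector. Hence
$[V:L(\lambda)]\le1$.

The last two cases concern $V=\Delta(4,\st)$ in type $\ty E_8$. They are
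$\lambda=972_{20}$ at $\delta=-4$ and $\lambda=700_{-12}$ at $\delta=4$. For a
pair $X$, the module $V^X$ is the one-arc cell module of $B_6(\delta)$
labelled by $(22)$. By \eqref{eq:single}, its radical is $(42)$ at $\delta=-4$
and $(222)$ at $\delta=4$. So $L(2,(42))$, respectively $L(2,(222))$, is a
composition factor of $V$, by Lemma~\ref{lem:corner}. We saw in the pair layer
that this simple module contains a copy of $\lambda$. Again
$[V:L(\lambda)]\le1$.

\subsubsection*{Composition factors outside the top layer}
By \eqref{eq:bound}, it remains to show that $V^X$ is multiplicity free when
$\varnothing\ne X\subsetneq Y$. We have done this for $|Y|=2$. The other cases
are as follows.
\begin{enumerate}
\item In type $\ty E_8$ with $|X|=1$, $V^X$ is a triple module or the frame
module of type $\ty E_7$. These were treated above.
\item In type $\ty E_7$ with $|X|=1$ and $|Y|=4$, $V^X$ is the sum of the
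$\{\alpha,\alpha'\}$ with even rows if $\theta=1$. If $\theta=\sgn$, it is the
sum of one half of each $\{\alpha,\alpha\}$ with $\alpha\vdash3$.
\item In the other cases with $|X|=1$, and in type $\ty E_8$ with $|X|=2$, the
action factors through $\Sym_6$. The module is
$\Ind_{\Sym_4\times\Sym_2}^{\Sym_6}(\hat\theta\boxtimes1)$ or the permutation
module on perfect matchings.
\item In all remaining cases, $V^X$ is a single fibre, or the natural
permutation module of $\Sym_3$, or is induced from a linear character of
$\Sym_2\times\Sym_2$ to $\Sym_4$.
\end{enumerate}
All these modules are multiplicity free. This proves Theorem~\ref{thm:E}.\qed

\begin{remark}
In type $\ty E_6$ at $\delta=1$, the radical of $\Delta(2,(21))$ has the
composition factors $L(1,(321))$ and $60_0$. Their dimensions are $346$ and
$60$, and the values of $j$ are $1$ and $2$. This accounts for the nullity
$406$ and the order of vanishing $466$ computed in \cite[Section~3.2]{LL}.
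\end{remark}

\subsection{Folded type \texorpdfstring{$\ty F_4$}{F4}}
The three layers below the top are indexed by the $12$ roots, $30$ pairs and
$39$ tetrads of $\ty E_6$ fixed by the diagram involution
\cite[Section~3.5]{LL}. The fixed roots are the long roots, and they form a
subsystem $\Psi$ of type $\ty D_4$. Let $Z_s$ be the sum of the short
reflections of $W=W(\ty F_4)$.

For $\nu\vdash4$, put $R_\nu=\Ind_{W(\ty B_4)}^W\nu$, with the sign changes
acting trivially. The modules $R_{31}$ and $R_{211}$ are irreducible of degree
$9$, and $Z_s$ acts on them by $4$. Each other $R_\nu$ is a sum of two
irreducible modules $R_\nu'$ and $R_\nu''$, of degrees $\dim\nu$ and
$2\dim\nu$. On these, $Z_s$ acts by $12$ and $0$.

\begin{theorem}\label{thm:F}
In type $\ty F_4$, the nonzero off-diagonal decomposition numbers are as
follows.
\begin{enumerate}
\item For the singleton layer, \eqref{eq:single} holds, with $c_\theta$ and
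$c_\lambda$ computed from the long reflections.
\item For the pair layer, $[\Delta(2,\theta):\lambda]=1$ when $\delta$ is a
root of the following entry. A dash means that the multiplicity is always zero.
\[\small
\begin{array}{c|ccc}
\lambda&\theta=(3)&\theta=(21)&\theta=(111)\\\hline
R_4'&\delta^3+7\delta^2+14\delta+32&\delta+4&\text{--}\\
R_4''&(\delta+2)(\delta^2+5\delta-8)&\delta+4&\text{--}\\
R_{31}&(\delta+1)(\delta-2)&(\delta+4)(\delta^2-1)&\delta+2\\
R_{22}'&\delta-2&\delta^3-2\delta^2+5\delta-16&\text{--}\\
R_{22}''&\delta-2&(\delta-1)(\delta^2-\delta-8)&\text{--}\\
R_{211}&\text{--}&(\delta-1)(\delta-3)&(\delta+2)(\delta-3)\\
R_{1^4}'&\text{--}&\text{--}&\delta^2-3\delta+8\\
R_{1^4}''&\text{--}&\text{--}&(\delta-4)(\delta+1)
\end{array}
\]
\item The radical of the $39$-dimensional cell module is $L(2,(21))$ at
$\delta=1$, $L(2,(3))$ at $\delta=-2$, $R_{22}\oplus R_{211}$ at $\delta=2$,
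and $R_4$ at $\delta=-4$. It is zero otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of \eqref{eq:single} applies to the long roots and gives (1).

Let $\Phi_1,\Phi_2,\Phi_3$ be the subsystems of type $\ty D_5$ containing
$\Psi$. The group $W$ permutes them with stabilizer $W(\ty B_4)$. On $\Phi_i$,
the involution negates the fifth coordinate. The fixed pairs are the ten pairs
$\{\varepsilon_p\pm\varepsilon_q\}$ of each $\Phi_i$. Call such a pair short if
$q=5$, and long otherwise. The ten fibres belonging to $\Phi_i$ span the
one-arc cell module $M_\theta$ of $B_5(\delta)$. Thus
$\Delta(2,\theta)=\Ind_{W(\ty B_4)}^WM_\theta$.

We compute $G=\sum_Ye_Y$, whose kernel is the radical. The pairs of $\Phi_i$
act on their own copy of $M_\theta$ by $\delta E$, where $E$ is the sum of the
contractions of $B_5(\delta)$. A long pair $\{a,b\}$ of $\Phi_i$ kills the
other two copies. Indeed, $e_a$ maps such a copy to a fibre $V_{\{a,a'\}}$ with
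$b\perp a,a'$. By symmetry of the form, the remaining entries of $G$ join short
pairs. They are given by short reflections, by \eqref{eq:rel} for the two
short nodes. The four short reflections that stabilize $\Phi_i$ act trivially
on its copy of $M_\theta$. Therefore
\[
 G=\delta E+(Z_s-4)\Pi,
\]
where $\Pi$ is the projection onto the short fibres.

On the constituent $\mu\vdash5$ of $M_\theta$, the operator $E$ acts by
$\delta-1+\ct(\mu)-\ct(\theta)$. Restricting to $\Sym_4$ gives the entries for
$R_{31}$ and $R_{211}$, where $Z_s=4$. It also gives the entries linear in
$\delta$, where the multiplicity space is a line in the long part. The
compression of $E$ to the long part is the corresponding operator of
$B_4(\delta)$. Put $\xi=Z_s-4\in\{8,-4\}$. Up to a power of $\delta$, the
remaining determinants, for $(\theta,\nu)=((3),(4))$, $((21),(22))$ and
$((111),(1^4))$, are
\[
 \delta(\delta+6)(\delta+1)+\xi(\delta+4),\qquad
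 \delta(\delta+1)(\delta-3)+\xi(\delta-2),\qquad\delta(\delta-3)+\xi .
\]
This gives the table, whose entries are all squarefree. A long root lies in
three fixed pairs, one in each $\Phi_i$, and their fibres are mutually
orthogonal. By Lemma~\ref{lem:corner}, all composition factors of the radical
lie in the top layer. This proves (2).

For (3), we use the Gram determinant
$\delta^{72}(\delta-2)^{15}(\delta-1)^{38}(\delta+2)^{28}(\delta+4)^3$ from
\cite[proof of Theorem~3.11]{LL}. Its exponents bound the dimension of the
radical. A fixed pair lies in three tetrads, all of them fixed. The form on
their span is a multiple of $(\delta-1)I+J$, where $J$ is the all-ones matrix.
By Lemma~\ref{lem:corner}, $L(2,(21))$ occurs at $\delta=1$ and $L(2,(3))$
occurs at $\delta=-2$. By (2), their dimensions are $60-22=38$ and $30-2=28$,
so they exhaust the radical.

The fifteen tetrads of $\Phi_i$ span the two-arc cell module of $B_5(\delta)$.
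Identify them with the perfect matchings of six points. Every contraction
kills their sum at $\delta=-4$. At $\delta=2$, every contraction kills the
antisymmetrizations over three points, which span $S^{(221)}$. Each fixed
tetrad contains a long root, and long roots belong to every $\Phi_i$. So these
vectors lie in the radical. The three subspaces so obtained are independent,
since the $\Phi_i$ share only the tetrads of $\Psi$, on whose span the form is
nondegenerate. They give $R_4$ and $R_{22}\oplus R_{211}$, of dimensions $3$
and $15$, and hence the whole radical. The long contractions kill them, so
their composition factors lie in the top layer.
\end{proof}

\subsection{Folded type \texorpdfstring{$\ty H_4$}{H4}}
Put $t=\delta^2$. Below the top layer are the modules $\Delta(\chi)$,
$\chi\in\operatorname{Irr}(A_5)$, and the permutation module $\Delta_{\max}$ on
$75$ frames. By \cite[Theorem~3.18]{LL}, the Gram operator of $\Delta(\chi)$ is
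$t-1-c_\chi+Z$. The same theorem splits $\Delta_{\max}$ into $W$-modules
$U_1,U_8,U_{25},U_{41}$ of the indicated dimensions. The Gram matrix acts on
them by
\[
 (t+4)(t+14),\qquad(t-1)^2,\qquad(t-1)(t-4),\qquad(t-1)(t+4).
\]

\begin{theorem}\label{thm:H}
Formula \eqref{eq:single} holds for $\Delta(\chi)$, with $t$ in place of
$\delta$. The radical of $\Delta_{\max}$ has the composition factors
$L(\chi_4)$ and $U_8$ at $t=1$. It is $L(\chi_1)$ at $t=-4$, $U_{25}$ at $t=4$,
and $U_1$ at $t=-14$. It is zero otherwise. The modules $U_1,U_8,U_{25}$ are
irreducible.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:corner}. We have
$W/\{\pm1\}\cong A_5\wr C_2$. A frame stabilizer meets $A_5^2$ in a subgroup of
order $48$. Such a subgroup lies between $V_4^2$ and $A_4^2$, where $V_4$ is
the Klein four-group. The stabilizer contains a reflection, which interchanges
the two factors, so this subgroup is diagonal modulo $V_4^2$. Hence
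$\Delta_{\max}$ restricts to
$(\chi_1+\chi_4)^{\boxtimes2}+2\chi_5^{\boxtimes2}$. Its $W$-constituents have
degrees $1,8,16,25,25$, which proves the last assertion.

The module $e_1\Delta_{\max}$ is the permutation module of $A_5$ on five
frames, with form $t((t-1)I+J)$. By Lemma~\ref{lem:corner}, the only
composition factors from the middle layer are $L(\chi_4)$ at $t=1$ and
$L(\chi_1)$ at $t=-4$. Each occurs once. By the determinants in
\cite[Theorem~3.18]{LL}, their dimensions are $240-174=66$ and $60-18=42$. The
radical has dimension $74$ at $t=1$ and $42$ at $t=-4$. What remains at $t=1$
is a $W$-module of dimension $8$, which must be $U_8$. At $t=4$ and $t=-14$,
the whole radical lies in the top layer.
\end{proof}

\subsection{Types \texorpdfstring{$\ty G_2$, $\ty H_3$ and $\ty I_2(m)$}{G2, H3 and I2(m)}}
We use the bases and Gram matrices of
\cite[Proposition~3.14 and Theorems~3.16, 3.23, 3.26]{LL}.

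\begin{proposition}\label{prop:small}
In types $\ty G_2$, $\ty H_3$ and $\ty I_2(m)$ with $m\ne4$, the radical of
each cell module is the semisimple $\C[W]$-module given by the kernel of its
Gram matrix. These kernels are as follows.
\begin{enumerate}
\item In type $\ty G_2$, each three-dimensional module has as radical the
irreducible sum-zero plane at $\delta=1$, and the all-ones line at $\delta=-2$.
\item In type $\ty H_3$, \eqref{eq:single} holds for the four
$15$-dimensional modules, with $\delta^2$ in place of $\delta$. The
five-dimensional module has as radical the irreducible sum-zero hyperplane at
$\delta^2=1$, and the all-ones line at $\delta^2=-4$.
\item For odd $m$, the radical is spanned by the Fourier vectors of conductor
$q$ with $P_{m,q}(\delta)=0$. For $m=2k$, the radicals are the sums of the
kernels of the Fourier blocks $Q^{(1)}_{k,q}(\delta)$ and $T_{k,q}(\delta)$ of
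\cite[Theorem~3.26]{LL}.
\end{enumerate}
\end{proposition}
\begin{proof}
There are at most two layers below the top. For the first of them, apply
Lemma~\ref{lem:corner} with $f=1$. Suppose that there is a second, with cell
module $\Delta$, and let $f$ be the idempotent of the first. Then $f\Delta$ is
spanned by one boundary. This is the frame containing a given root in types
$\ty G_2$ and $\ty H_3$, and the matching $H_0$ in the even dihedral case. The
form takes a nonzero value there, namely a power of $\delta$. By
Lemma~\ref{lem:corner}, all composition factors of $\rad\Delta$ lie in the top
layer. The ideal generated by the $e_i$ is idempotent, so it kills
$\rad\Delta$. The kernels are read from the cited Gram matrices.
\end{proof}

All rows of Table~\ref{tab:main} are now established, which proves
Theorem~\ref{thm:main}.

\section*{Character data}
The numerical input for types $\ty E_6,\ty E_7,\ty E_8$ consists of
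Table~\ref{tab:R} and \eqref{eq:972}. No rank computation from \cite{LL} is
used in those types. Let $u=16,32,64$ be the number of reflections outside
$P$. As a check on the table, taking traces shows that the constituents $n_c$
of each row must satisfy
\[
 \sum n=[W:P]\dim\nu,\qquad\sum n(c-c_\nu)=0,\qquad
 \sum n(c-c_\nu)^2=u[W:P]\dim\nu .
\]
In types $\ty F_4$ and $\ty H_4$, we rely on the determinants and eigenvalues
quoted from \cite{LL}.

\end{document}
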